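\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath}

\title[Stability in the Horn problems]{A sharp stability theorem for the additive and multiplicative Horn problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\db}{\bar\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hol}{\operatorname{hol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmq}[thm]{Remark}

\subjclass[2020]{15A42, 53D20, 14H60}
\keywords{Horn problem, Paulsen problem, conjugacy classes, flat connections}

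\begin{document}

\begin{abstract}
Kwok, Lau, Lee and Ramachandran, and then Hamilton and Moitra, proved that a nearly tight frame is close to a tight one, with a bound polynomial in the dimension. We establish such a bound for products of unitary matrices and for sums of Hermitian matrices with arbitrary prescribed spectra. If $U_1\cdots U_s=I$ can be solved in given conjugacy classes of $U(n)$, then any $(V_1,\ldots,V_s)$ in these classes is at squared Frobenius distance at most $500\,s^2n\,\|V_1\cdots V_s-I\|_1$ from a solution. The bound does not depend on the classes. Its exponent and its linear dependence on $n$ are both optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Horn's problem asks for which spectra there are Hermitian matrices with $B_1+\cdots+B_s=0$. It was solved by Klyachko \cite{Kl} and by Knutson and Tao \cite{KT}. Its multiplicative version, which concerns unitary matrices with $U_1\cdots U_s=I$, was solved by Agnihotri and Woodward \cite{AW} and by Belkale \cite{Be}. In both cases, the answer is a finite list of linear inequalities on the spectra.

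These theorems say when solutions exist, but not where they lie. Suppose that we hold matrices with the right spectra which satisfy the equation up to a small error. Such matrices are the output of the scaling algorithm of Franks \cite{Fr} for sums, or of a numerical search in the unitary problem, which arises in quantum circuit synthesis \cite{PCS}. How far must they be moved, within their conjugacy classes, to become an exact solution?

One special case of this question is well known as the {\it Paulsen problem}: all the matrices but one have rank one and the same trace, and the last one is $-I$. For an error $\eps$ in operator norm, Kwok, Lau, Lee and Ramachandran \cite{KLLR} obtained a squared distance $O(n^{13/2}\eps)$, and Hamilton and Moitra \cite{HM} lowered it to $O(n^2\eps)$. Further improvements for frames are given in \cite{Ra}. For general spectra, the results that we know of are not uniform. The openness theorems for moment maps \cite{Sj,Kn} are qualitative. The {\L}ojasiewicz inequalities for the square of a moment map \cite{Le} and for the Yang--Mills functional \cite{Rad} have unspecified constants, which depend on the space under study, hence here on the spectra. For products of unitary matrices, we know of no earlier bound which is uniform in the classes and polynomial in $n$.

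We answer the question for all spectra, in both problems. Let us measure the error by the trace norm and the distance by the Frobenius norm. We shall prove that:
\begin{itemize}
\item[a)] whenever solutions exist, the squared distance to the nearest one is $O(n)$ times the error, even for repeated eigenvalues or on the boundary of the Horn polytope,
\item[b)] the factor $n$ cannot be replaced by $o(n)$,
\item[c)] the distance can be as large as the square root of the error, already for $n=2$.
\end{itemize}
For frames, we recover the order of \cite{HM} and do not improve on it. We do not claim that our dependence on the number $s$ of unitary factors is optimal.

Two ideas of the proof come from earlier work. The first, due to Hamilton and Moitra, is to put the data in general position by an arbitrarily small perturbation, to correct the error by a positive matrix $e^S$, and to bound the displacement by testing the error against the nested spectral projectors of $S$. For products, $e^S$ has to be replaced by a complex gauge transformation on a punctured sphere, as in the theorems of Narasimhan--Seshadri, Mehta--Seshadri and Donaldson \cite{NS,MS,Do}. The second idea, that of testing the curvature against spectral projectors of such a transformation, goes back to Uhlenbeck and Yau \cite{UY} and to Simpson \cite{Si}. Our main addition is an estimate on holonomies, proposition \ref{estimate}, in which the size of the gauge transformation does not appear.

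Section \ref{background} collects the known facts on which we rely. Section \ref{results} contains the statements, and all the proofs are gathered in section \ref{proofs}.

\section{The two Horn problems}\label{background}

{\bf Notations:} $\bullet$ For a matrix $M$, we set $\|M\|_1=\Tr\sqrt{M^*M}$ and $\|M\|_2=\sqrt{\Tr M^*M}$. The trace is not normalized.

$\bullet$ Given conjugacy classes $C_1,\ldots,C_s$ of $U(n)$, a {\it solution} is an element $(U_1,\ldots,U_s)$ of $C_1\times\cdots\times C_s$ such that $U_1\cdots U_s=I$. Given unitary conjugacy classes $O_1,\ldots,O_s$ of $n\times n$ Hermitian matrices, a solution is an element $(B_1,\ldots,B_s)$ of $O_1\times\cdots\times O_s$ such that $B_1+\cdots+B_s=0$. In both cases, the classes are called {\it compatible} if a solution exists.

\subsection{For Hermitian matrices}\label{hermitian}

A Hermitian matrix with eigenvalues $a_1\geq\cdots\geq a_n$ can be written
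\begin{equation}\label{layers}
A=a_nI+\sum_{l=1}^{n-1}(a_l-a_{l+1})Q_l,
\end{equation}
where the $Q_l$ are nested orthogonal projectors and $Q_l$ has rank $l$. We call $a_1-a_n$ the {\it width} of $A$, and of its class. An element $g$ of $GL_n(\C)$ acts on the class by replacing each $Q_l$ with the orthogonal projector onto $g(\operatorname{Im}Q_l)$. Unitary matrices act by conjugation. For $S$ Hermitian, we denote by $A^S$ the image of $A$ under $e^S$.

We shall use two facts (see \cite{Kl} and \cite[sections 2 and 4]{AW}). The second is the Kempf--Ness theorem \cite{KN} for a product of flag varieties, together with the density of a non-empty semistable locus.
\begin{itemize}
\item[(H1)] The spectra of compatible classes form a rational polyhedral cone.
\item[(H2)] If $O_1,\ldots,O_s$ are compatible and have rational spectra, then the points of $O_1\times\cdots\times O_s$ whose $GL_n(\C)$-orbit has a solution in its closure form a dense set.
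\end{itemize}

\subsection{For unitary matrices}\label{unitary}

Each conjugacy class of $SU(n)$ contains exactly one matrix $\exp(2\pi i\diag(a))$ with $a$ in the alcove
$$\mathfrak A=\{a\in\R^n\,;\,a_1\geq\cdots\geq a_n\geq a_1-1,\ a_1+\cdots+a_n=0\}.$$
By \cite{AW,Be}, the compatible classes form a polytope $\cP\subset\mathfrak A^s$, defined by finitely many inequalities of the form
\begin{equation}\label{AWB}
\sum_{j=1}^s\sum_{k\in I_j}a_{j,k}\leq d,\qquad d\in\Z,\quad |I_1|=\cdots=|I_s|\in\{1,\ldots,n-1\}.
\end{equation}
For $s\geq3$, it has non-empty interior in $\mathfrak A^s$ (see \cite[section 4]{BK}). We call a point of $\cP$ {\it generic} if it is rational and if, for all subsets $I_1,\ldots,I_s$ of the same cardinality $r\in\{1,\ldots,n-1\}$, the left-hand side of \eqref{AWB} is not an integer. This removes finitely many hyperplanes, so generic points are dense in $\cP$.

We shall also use three facts about a holomorphic vector bundle $\cE$ of degree $0$ on a compact Riemann surface $X$ of genus at least $2$.
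\begin{itemize}
\item[(U1)] The bundle $\cE$ is polystable if and only if it has a Hermitian metric whose Chern connection is flat. This flat connection is then unique \cite{NS,Do}.
\item[(U2)] If $\cE$ is semistable, the sum of its stable subbundles of degree $0$ is a non-zero polystable subbundle of degree $0$, called the {\it socle} \cite[section 1.5]{HL}.
\item[(U3)] The bundle $\cE$ is semistable if and only if there is a non-zero holomorphic bundle $\mathcal W$ such that $H^0(X,\cE\otimes\mathcal W)=H^1(X,\cE\otimes\mathcal W)=0$ \cite{Fa}.
\end{itemize}

\section{The stability theorems}\label{results}

We begin with products. We assume $s\geq3$, since for two factors it suffices to replace $V_2$ by $V_1^{-1}$.

\begin{thm}\label{main}
Let $s\geq3$ and let $C_1,\ldots,C_s$ be compatible conjugacy classes of $U(n)$. For all $V_1\in C_1,\ldots,V_s\in C_s$, there is a solution $(U_1,\ldots,U_s)$ such that
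$$\sum_{j=1}^s\|U_j-V_j\|_2^2\leq500\,s^2\,n\,\|V_1\cdots V_s-I\|_1.$$
\end{thm}

For sums, the constant does not depend on the number of terms.

\begin{thm}\label{additive}
Let $O_1,\ldots,O_s$ be compatible classes of $n\times n$ Hermitian matrices, with widths $\omega_1,\ldots,\omega_s$. For all $A_1\in O_1,\ldots,A_s\in O_s$, there is a solution $(B_1,\ldots,B_s)$ such that
$$\sum_{j\,;\,\omega_j>0}\frac{\|B_j-A_j\|_2^2}{\omega_j}\leq2(n-1)\,\|A_1+\cdots+A_s\|_1.$$
\end{thm}

\begin{rmq}
If $\|v\|^2=\|w\|^2=\omega$ and $\langle v,w\rangle\geq0$, then $\|v-w\|^2\leq\|vv^*-ww^*\|_2^2/\omega$. Let $v_1,\ldots,v_N\in\C^n$ be such that $\sum v_jv_j^*-I$ has operator norm at most $\eps$, and suppose that some Parseval frame has the same lengths. Then theorem \ref{additive} gives such a frame $(w_j)$ with $\sum\|v_j-w_j\|^2\leq2n^2\eps$. For equal lengths, this is the order obtained in \cite{HM}.
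\end{rmq}

Theorem \ref{main} has two consequences. The set of solutions is a H\"older function of the classes on the whole polytope. And for matrices of finite order, compatibility need not be assumed. For two conjugacy classes, let $d(C,C')$ be the minimum of $\|U-U'\|_1$ over $C\times C'$.

\begin{cor}\label{cons}
Let $s\geq3$.

(i) Let $(C_j)$ and $(C'_j)$ be two compatible $s$-tuples of classes of $U(n)$. For each solution $(U_j)$ in the first, there is a solution $(U'_j)$ in the second such that
$$\sum_j\|U_j-U_j'\|_2^2\leq1001\,s^2n\sum_jd(C_j,C_j').$$

(ii) Let $V_1,\ldots,V_s\in U(n)$ satisfy $V_j^m=I$ for all $j$ and $\|V_1\cdots V_s-I\|_1<4/m$. Then their classes are compatible, so that the conclusion of theorem \ref{main} holds.
\end{cor}

The next proposition shows that, in both theorems, the factor $n$ and the exponent are each optimal. Its first example is built on Voiculescu's unitaries \cite{Vo}, and its second on a family of projectors due to Kruglyak, Rabanovich and Samoilenko \cite{KRS}. Adding classes equal to $\{I\}$ or $\{0\}$ extends the examples to larger $s$.

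\begin{prop}\label{sharp}
There is an absolute constant $c>0$ for which the following holds.

(i) For all large odd $n$, there are $V_1,V_2,V_3\in U(n)$, in compatible classes, such that $\|V_1V_2V_3-I\|_1\leq8$ and every solution satisfies $\sum\|U_j-V_j\|_2^2\geq cn$.

(ii) For all large odd $n$, there are $n\times n$ Hermitian matrices $A_1,\ldots,A_4$ of width $1$, in compatible classes, such that $\|\sum A_j\|_1\leq4$ and every solution satisfies $\sum\|B_j-A_j\|_2^2\geq cn$.

(iii) In each of the two problems, with $n=2$ and $s=3$, there are fixed compatible classes which contain, for all small $\theta>0$, a triple with error $O(\theta^2)$ at distance at least $c\theta$ from every solution.
\end{prop}

Let us indicate informally where the factor $n$ comes from. Let $\la_1>\cdots>\la_n$ be the eigenvalues of $S$. The action of $e^S$ transfers mass between the eigendirections of $S$, always towards the larger eigenvalues. Since all the transfers go the same way, the total amount which crosses the gap between $\la_r$ and $\la_{r+1}$ is at most the error that has been corrected. The squared displacement is controlled by the transferred mass, and there are $n-1$ gaps.

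\section{Proofs}\label{proofs}

\subsection{Preliminary results}

We shall twice use the inequality
\begin{equation}\label{elem}
(e^y-1)^2\leq|e^{2y}-1|\qquad(y\in\R).
\end{equation}
The first lemma is all that is needed for sums.

\begin{lem}\label{projector}
Let $S=\diag(\la_1,\ldots,\la_n)$ with $\la_1\geq\cdots\geq\la_n$, and let $P_r$ be the projector onto the first $r$ coordinates. For any orthogonal projector $Q$,
$$\|Q^S-Q\|_2^2\leq4\sum_{r=1}^{n-1}\Tr P_r(Q^S-Q).$$
\end{lem}

\begin{proof}
By continuity, we may assume that the $\la_k$ are distinct. Write $Q=ZZ^*$, where $Z$ has orthonormal columns, chosen so that $Z^*e^{2S}Z$ is diagonal. Denote its entries by $e^{2\mu_i}$, so that $\mu_i\in[\la_n,\la_1]$. The matrix $Z'$ with entries $Z'_{ki}=e^{\la_k-\mu_i}Z_{ki}$ has orthonormal columns, and $Q^S=Z'Z'^*$.

Set $v_{ki}=|Z'_{ki}|^2-|Z_{ki}|^2$. Then $(\la_k-\mu_i)v_{ki}\geq0$, $\sum_kv_{ki}=0$ and $\sum_iv_{ki}=(Q^S-Q)_{kk}$. Hence, for $t\in(\la_{r+1},\la_r)$ distinct from the $\mu_i$,
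$$\Tr P_r(Q^S-Q)=\sum_{k,i}\big(1_{\la_k>t}-1_{\mu_i>t}\big)v_{ki}=\sum_{k,i\,;\ t\text{ separates }\la_k,\,\mu_i}|v_{ki}|.$$
In each interval $(\la_{r+1},\la_r)$, take two values of $t$, one close to each end. If they are close enough, every pair with $\la_k\neq\mu_i$ is separated by one of these values. With \eqref{elem}, this gives
$$\|Z'-Z\|_2^2\leq\sum_{k,i}|v_{ki}|\leq2\sum_{r=1}^{n-1}\Tr P_r(Q^S-Q).$$
Finally, $\|Q^S-Q\|_2^2=2\|(I-Q)Z'\|_2^2=2\|(I-Q)(Z'-Z)\|_2^2\leq2\|Z'-Z\|_2^2$.
\end{proof}

For the rest of this subsection, we fix $n\geq2$, $s\geq3$ and a generic point $(a_{j,k})$ of $\cP$. We set $D_j=\diag(a_{j,1},\ldots,a_{j,n})$, we let $C_j$ be the class of $e^{2\pi iD_j}$, and we choose an integer $m\geq4$ such that all the $mD_j$ have integer entries.

\smallskip
{\bf Loops.} Let $p_j$ be the center of the square $[4j-4,4j]\times[0,4]\subset\C$, and let $\Sigma=(\C\cup\{\infty\})\setminus\{p_1,\ldots,p_s\}$. Let $\gamma_j$ be the loop which runs along the real axis from $0$ to $4j-4$, goes counterclockwise around this square, and returns to $0$ along the real axis. It is made of at most six segments, it stays at distance at least $2$ from the punctures, and its length is $\ell_j=8j+8$. In particular,
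\begin{equation}\label{lengths}
\ell_1+\cdots+\ell_s=4s^2+12s\leq8s^2.
\end{equation}
The $\gamma_j$ freely generate the fundamental group of $\C\setminus\{p_1,\ldots,p_s\}$. Running through $\gamma_s,\gamma_{s-1},\ldots,\gamma_1$ in this order gives, up to homotopy, the boundary of the rectangle $[0,4s]\times[0,4]$, which is contractible in $\Sigma$.

\smallskip
{\bf Connections.} We denote by $x$ the coordinate of $\C$, by $\ud^2x$ the Lebesgue measure, and we set $\partial=\partial/\partial x$, $\db=\partial/\partial\bar x$ and $\Delta=4\partial\db$. In a unitary frame, a unitary connection is $\ud+\alpha$ with $\alpha=\beta\,\ud\bar x-\beta^*\ud x$. Its curvature is $K\,\ud x\wedge\ud\bar x$, where
\begin{equation}\label{curv}
K=\partial\beta+\db\beta^*+\beta\beta^*-\beta^*\beta.
\end{equation}
We write $\hol_\alpha(\gamma)$ for the parallel transport along $\gamma$. As parallel transports are unitary, Duhamel's formula gives, for two unitary connections and $p=1,2$,
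\begin{equation}\label{duhamel}
\|\hol_{\alpha'}(\gamma)-\hol_\alpha(\gamma)\|_p\leq2\int_\gamma\|\beta'-\beta\|_p\,|\ud x|.
\end{equation}
We call {\it admissible} a smooth $\mathfrak{su}(n)$-valued form $\alpha$ on $\Sigma$ which equals $-iD_j\,\ud\theta_j$ near each $p_j$, where $\theta_j=\arg(x-p_j)$. Admissible connections form an affine space.

\begin{lem}\label{construction}
Let $V_j\in C_j$, and let $\xi$ be a traceless Hermitian matrix such that $V_1\cdots V_s=e^{i\xi}$. There is an admissible connection $\alpha$, flat on $\Sigma\cap\{|x|<10s\}$, such that $\hol_\alpha(\gamma_j)=V_j$ for all $j$ and $\int\|K\|_1\ud^2x=\|\xi\|_1/2$.
\end{lem}

\begin{proof}
Consider the flat $SU(n)$-bundle on $\C\setminus\{p_1,\ldots,p_s\}$, framed at $0$, with holonomies $V_j$. A flat bundle on an annulus is determined by the conjugacy class of its holonomy. So there is a frame near $p_j$ in which the connection is $-iD_j\ud\theta_j$, and a frame on $\{|x|>10s\}$ in which it is $-\frac{i}{2\pi}\xi\,\ud\theta$, where $\theta=\arg x$.

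Multiply the last form by $\chi(|x|)$, where $\chi$ is smooth, non-increasing, equal to $1$ on $[0,11s]$ and to $0$ on $[12s,\infty)$. Use the same frame to extend the bundle over $\infty$. With $\rho=|x|$, we have $K\,\ud^2x=\frac1{4\pi}\xi\,\chi'(\rho)\,\ud\rho\,\ud\theta$ in this frame, and $K=0$ elsewhere. This gives the value of the integral.

Since $SU(n)$ is connected and simply connected, the frames near $p_1,\ldots,p_s,\infty$ and at $0$ extend, after shrinking their domains, to a frame on all of $\Sigma$. In this frame, the connection is admissible.
\end{proof}

{\bf A ramified cover.} Let $X\to\C\cup\{\infty\}$ be the Galois cover with group $G=H_1(\Sigma;\Z/m\Z)$. It is unramified over $\Sigma$ and has ramification index $m$ over each $p_j$. Since $s-2-s/m>0$, the genus of $X$ is at least $2$. Near a point above $p_j$, there is a coordinate $w$ with $x-p_j=w^m$, and the stabilizer of the point is generated by $\tau_j:w\mapsto e^{2\pi i/m}w$.

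The matrix $e^{i\theta_jD_j}$, with $\theta_j=m\arg w$, is a single-valued function of $w\neq0$. We extend the trivial bundle $\C^n$ over $w=0$ by declaring the columns of this matrix to be a smooth frame. We obtain a Hermitian bundle $E$ on $X$. The action of $G$ extends to $E$, and $\tau_j$ acts on the fiber at $w=0$ by $e^{-2\pi iD_j}$. An admissible connection is trivial in the new frame, so it lifts to a smooth $G$-invariant unitary connection on $E$. Its curvature is traceless, hence $E$ has degree $0$.

Conversely, $G$-invariant objects on $X$ descend to $\Sigma$. We note the following fact, valid for any $G$-equivariant bundle on $X$.
\begin{itemize}
\item[($*$)] A smooth $G$-invariant flat connection descends to a flat connection on $\Sigma$ whose holonomy around $p_j$ is conjugate to the action of $\tau_j^{-1}$ on the fiber at $w=0$.
\end{itemize}
Indeed, a small circle around $p_j$ lifts to an arc from $w$ to $\tau_jw$, and $\tau_j$ acts by a constant matrix in a parallel frame.

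Let $\alpha$ be admissible, and let $S$ be a smooth $G$-invariant Hermitian endomorphism of $E$. We denote by $\alpha^S$ the unitary connection whose $(0,1)$-part is the conjugate of that of $\alpha$ by $e^S$. It is smooth and $G$-invariant on $E$, and in any unitary frame over an open subset of $\Sigma\cap\C$ it is given by
\begin{equation}\label{gauge}
\beta^S=e^S\beta e^{-S}+e^S\db(e^{-S}).
\end{equation}

\begin{lem}\label{flatten}
Let $\alpha_0$ and $\alpha_1$ be admissible, with $\alpha_1$ flat, and set $\alpha_t=(1-t)\alpha_0+t\alpha_1$. For all real $t$ outside a discrete set, there is a smooth $G$-invariant Hermitian endomorphism $S$ of $E$ such that $\alpha_t^S$ is flat.
\end{lem}

\begin{proof}
Let $\db_0$ and $\db_1$ be the $(0,1)$-parts of the lifts of $\alpha_0$ and $\alpha_1$. For $t\in\C$, the operator $\db_t=(1-t)\db_0+t\db_1$ makes $E$ a $G$-equivariant holomorphic bundle $\cE_t$. By (U1), $\cE_1$ is semistable. Let $\mathcal W$ be given by (U3) for $\cE_1$. The Dolbeault operator of $\cE_t\otimes\mathcal W$, from the first Sobolev space to $L^2$, is an invertible operator plus $(1-t)$ times a compact one. It is therefore invertible outside a discrete set of values of $t$. Fix a real $t$ outside this set. By (U3), $\cE_t$ is semistable.

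The socle $\mathcal F$ of $\cE_t$ is $G$-invariant. By uniqueness, so is the flat connection on $\mathcal F$ given by (U1). Averaging over $G$, we get a $G$-invariant metric on $\mathcal F$ which is parallel for this connection. Let $r$ be the rank of $\mathcal F$. The fiber of $\mathcal F$ at $w=0$ is stable under $\tau_j$. So, by ($*$), the holonomy around $p_j$ has eigenvalues $e^{2\pi ia_{j,k}}$, $k\in I_j$, for a set $I_j$ of cardinality $r$. The product of the determinants of these $s$ holonomies is $1$, that is, $\sum_j\sum_{k\in I_j}a_{j,k}\in\Z$. Since our point of $\cP$ is generic, $r=n$.

Hence $\cE_t$ has a $G$-invariant metric with flat Chern connection. Write it as $(u,v)\mapsto\langle e^Su,e^Sv\rangle$ with $S$ Hermitian. The isometry $e^S$ carries this Chern connection to $\alpha_t^S$.
\end{proof}

Lemma \ref{flatten} gives no control on $S$, which may blow up as $t$ tends to $0$. The following estimate does not need any. We denote by $\D$ the unit disc.

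\begin{prop}\label{estimate}
Let $\alpha$ be admissible, and let $S$ be a smooth $G$-invariant Hermitian endomorphism of $E$. Let $K$ and $K^S$ be the curvatures of $\alpha$ and $\alpha^S$, and set $\kappa=\int\|K^S-K\|_1\ud^2x$. Then
$$\frac1\pi\int_{\D}\sum_{j=1}^s\big\|\hol_{\alpha^S}(\gamma_j+z)-\hol_\alpha(\gamma_j+z)\big\|_2^2\,\ud^2z\leq288\,s^2n\,\kappa.$$
\end{prop}

\begin{proof}
{\bf Step 1: reduction to a simple spectrum.} Both sides are continuous in $S$ for the $C^2$ topology on $X$. At a ramification point, $S$ commutes with $\tau_j$. We can make its spectrum simple there by adding a small Hermitian matrix which commutes with $\tau_j$, multiplied by a radial cutoff and transported by $G$. The spectrum is then simple near all the ramification points. On $\Sigma$, the endomorphism $S$ is a smooth map from a surface to the Hermitian matrices. The matrices with a multiple eigenvalue form a finite union of submanifolds of codimension at least $3$, so by transversality a small compactly supported perturbation avoids them.

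We may thus assume that $S$ has eigenvalues $\la_1>\cdots>\la_n$ at every point of $X$. These eigenvalues, and the projectors $P_r$ onto the sum of the first $r$ eigenlines, are smooth and $G$-invariant.

{\bf Step 2: the off-diagonal part.} Write $\beta^S-\beta=b+c$, where $c$ is the diagonal part and $b$ the off-diagonal part with respect to the eigenlines of $S$. This decomposition is defined on all of $\Sigma\cap\C$. In a local unitary frame of eigenvectors, \eqref{gauge} reads
$$c_{kk}=-\db\la_k,\qquad b_{kl}=(e^{\la_k-\la_l}-1)\beta_{kl}\quad(k\neq l).$$
By \eqref{curv}, we get
\begin{equation}\label{toda}
(K^S-K)_{kk}=-\tfrac12\Delta\la_k+\sum_{l\neq k}v_{kl},
\end{equation}
where
$$v_{kl}=\big(e^{2(\la_k-\la_l)}-1\big)|\beta_{kl}|^2+\big(1-e^{-2(\la_k-\la_l)}\big)|\beta_{lk}|^2.$$
We have $v_{lk}=-v_{kl}$, and $v_{kl}\geq0$ for $k<l$. Set $W_r=\sum_{k\leq r<l}v_{kl}\geq0$, with $W_0=W_n=0$. Summing \eqref{toda} over $k\leq r$ gives
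$$W_r=\Tr P_r(K^S-K)+\tfrac12\Delta(\la_1+\cdots+\la_r).$$
After multiplication by $\ud^2x$, both terms on the right lift to smooth $2$-forms on $X$, and the second lift is exact. Hence
\begin{equation}\label{flux}
\int W_r\,\ud^2x=\int\Tr P_r(K^S-K)\,\ud^2x\leq\kappa.
\end{equation}
By \eqref{elem}, $\|b\|_2^2\leq\sum_{k<l}v_{kl}\leq\sum_rW_r$. Therefore
\begin{equation}\label{off}
\int\|b\|_2^2\,\ud^2x\leq n\kappa.
\end{equation}

{\bf Step 3: the diagonal part.} Equation \eqref{toda} can be written
$$\tfrac12\Delta\la_k=W_k-W_{k-1}-(K^S-K)_{kk}.$$
Since $\sum_k|M_{kk}|\leq\|M\|_1$ for any matrix $M$, \eqref{flux} gives
$$\sum_k\int|\Delta\la_k|\,\ud^2x\leq2\big(2(n-1)\kappa+\kappa\big)\leq4n\kappa.$$
A test function on $\C$ lifts to a smooth function on $X$. So Green's formula on $X$ shows that the Laplacian of $\la_k$, as a distribution on $\C$, is the integrable function $\Delta\la_k$: there is no contribution from the punctures. Moreover, $\la_k$ is smooth at $\infty$, so $\partial\la_k=O(|x|^{-2})$ and $\Delta\la_k=O(|x|^{-4})$. It follows that
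$$\partial\la_k(x)=\frac1{4\pi}\int\frac{\Delta\la_k(y)}{x-y}\,\ud^2y,$$
because the difference of the two sides is entire and vanishes at infinity. The integral of $x\mapsto|x-y|^{-1}$ over a disc of radius $1$ is at most $2\pi$, and $\|c\|_1=\sum_k|\partial\la_k|$. Hence, for all $x_0\in\C$,
\begin{equation}\label{diagonal}
\int_{x_0+\D}\|c\|_1\,\ud^2x\leq2n\kappa.
\end{equation}

{\bf Step 4: the holonomies.} Fix $j$ and $z\in\D$. Let $H$, $H'$ and $H''$ be the holonomies along $\gamma_j+z$ of the unitary connections defined by $\beta$, $\beta+c$ and $\beta+c+b=\beta^S$. As $H'-H$ has operator norm at most $2$, \eqref{duhamel} with $p=1$ gives
$$\|H'-H\|_2^2\leq2\|H'-H\|_1\leq4\int_{\gamma_j+z}\|c\|_1|\ud x|.$$
With $p=2$ and the Cauchy--Schwarz inequality, it gives
$$\|H''-H'\|_2^2\leq4\ell_j\int_{\gamma_j+z}\|b\|_2^2|\ud x|.$$
We now take the mean over $z\in\D$. By Fubini's theorem and \eqref{diagonal}, the mean of the first line integral is at most $2\ell_jn\kappa/\pi$. The loop $\gamma_j$ has at most six segments, so it spends a length at most $12$ in any disc of radius $1$. By Fubini's theorem and \eqref{off}, the mean of the second line integral is thus at most $12n\kappa/\pi$. Consequently, the mean of $\|H''-H\|_2^2$ is at most
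$$2\Big(\frac8\pi+\frac{48}\pi\Big)\ell_jn\kappa\leq36\,\ell_jn\kappa.$$
We sum over $j$ and use \eqref{lengths}.
\end{proof}

\subsection{Proof of theorem \ref{main}}\label{proofmain}

The case $n=1$ is trivial, so let $n\geq2$. By compatibility, $\prod_j\det V_j=1$. Choose scalars $z_1,\ldots,z_{s-1}$ with $z_j^n\det V_j=1$, and set $z_s=(z_1\cdots z_{s-1})^{-1}$. Replacing $V_j$ by $z_jV_j$, we may assume that all the classes lie in $SU(n)$. They then define a point of $\cP$.

It suffices to treat a generic point. Indeed, write $V_j=u_je^{2\pi iD_j}u_j^*$, keep the $u_j$ fixed, and approximate $(D_1,\ldots,D_s)$ by generic points of $\cP$. By compactness, a subsequence of the resulting solutions converges. Its limit is a solution in the original classes, and it satisfies the required inequality.

Set $\eps=\|V_1\cdots V_s-I\|_1$, and denote the eigenvalues of $V_1\cdots V_s$ by $e^{i\varphi_k}$, with $|\varphi_k|\leq\pi$. Then $\sum|\varphi_k|\leq\pi\eps/2$ and $\sum\varphi_k\in2\pi\Z$. Subtracting this last sum from $\varphi_1$, we obtain a traceless Hermitian matrix $\xi$ such that
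$$V_1\cdots V_s=e^{i\xi},\qquad\|\xi\|_1\leq\pi\eps.$$
Let $\alpha_0$ be the connection given by lemma \ref{construction} for $(V_j)$ and $\xi$. The same lemma, applied to any solution and to $\xi=0$, gives a flat admissible connection $\alpha_1$. By lemma \ref{flatten}, there is a sequence of real numbers $t\to0$, and there are endomorphisms $S_t$, such that $\alpha'_t:=\alpha_t^{S_t}$ is flat.

Apply proposition \ref{estimate} to $\alpha_t$ and $S_t$. As $\alpha_t'$ is flat, the corresponding number $\kappa_t$ only involves the curvature of $\alpha_t$. So it tends to $\|\xi\|_1/2\leq\pi\eps/2$. Choose $z_t\in\D$ such that
$$\sum_j\big\|\hol_{\alpha'_t}(\gamma_j+z_t)-\hol_{\alpha_t}(\gamma_j+z_t)\big\|_2^2\leq288\,s^2n\,\kappa_t.$$
Let $T_t$ be the parallel transport of $\alpha_0$ along the segment $[0,z_t]$. The loops $\gamma_j+z$, $z\in\D$, all lie in a fixed compact part of $\Sigma$ on which $\alpha_0$ is flat. Hence $T_t^{-1}\hol_{\alpha_0}(\gamma_j+z_t)T_t=V_j$. By \eqref{duhamel}, $T_t^{-1}\hol_{\alpha_t}(\gamma_j+z_t)T_t$ tends to $V_j$.

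Now set $U_{j,t}=T_t^{-1}\hol_{\alpha_t'}(\gamma_j+z_t)T_t$. By ($*$), $U_{j,t}\in C_j$. As $\alpha'_t$ is flat on all of $\Sigma$, we have $U_{1,t}\cdots U_{s,t}=I$. Any limit point $(U_j)$ of these solutions is a solution, and it satisfies
$$\sum_j\|U_j-V_j\|_2^2\leq144\pi\,s^2n\,\eps\leq500\,s^2n\,\eps.$$

\subsection{Proof of theorem \ref{additive}}

Let $S$ be any Hermitian matrix. In an orthonormal eigenbasis of $S$, with the eigenvalues in non-increasing order, set $\Xi=P_1+\cdots+P_{n-1}-\frac{n-1}2I$. This matrix has operator norm $(n-1)/2$. Let $A$ be as in \eqref{layers}, with width $\omega$. The Cauchy--Schwarz inequality, lemma \ref{projector} and the equality $\Tr A^S=\Tr A$ give
$$\|A^S-A\|_2^2\leq\omega\sum_l(a_l-a_{l+1})\|Q_l^S-Q_l\|_2^2\leq4\omega\Tr\Xi(A^S-A).$$
The matrix $\Xi$ does not depend on $A$. Applying this to each $A_j$ and summing, we get
\begin{equation}\label{sum}
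\sum_{j\,;\,\omega_j>0}\frac{\|A_j^S-A_j\|_2^2}{\omega_j}\leq2(n-1)\Big\|\sum_jA_j^S-\sum_jA_j\Big\|_1.
\end{equation}

Suppose first that the spectra are rational and that $(A_j)$ belongs to the dense set of (H2). By the polar decomposition $g=ue^S$, there is a sequence of Hermitian matrices $S$ along which $\sum_jA_j^S$ tends to $0$. Any limit point of $(A_j^S)$ is a solution, and by \eqref{sum} it satisfies the required inequality. By density and compactness, the result extends to all $(A_j)$ with compatible rational spectra. By (H1) and compactness again, it extends to all compatible classes.

\subsection{Proof of corollary \ref{cons}}

(i) Set $\delta=\sum_jd(C_j,C_j')$. By unitary invariance, there are $V_j\in C_j'$ with $\|V_j-U_j\|_1=d(C_j,C'_j)$. Then $\|V_1\cdots V_s-I\|_1\leq\delta$ and $\sum\|V_j-U_j\|_2^2\leq2\delta$. Theorem \ref{main}, applied to $(V_j)$, gives a solution $(U_j')$ with
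$$\sum_j\|U_j-U'_j\|_2^2\leq2(2\delta+500\,s^2n\delta)\leq1001\,s^2n\delta.$$

(ii) Write $V_1\cdots V_s=e^{i\xi}$ with $\|\xi\|_1\leq\frac\pi2\|V_1\cdots V_s-I\|_1<2\pi/m$. As $e^{i\Tr\xi}$ is an $m$-th root of unity, $\Tr\xi=0$. Choose the scalars $z_j$ as in section \ref{proofmain}, and let $(a_{j,k})\in\mathfrak A^s$ describe the classes of the $z_jV_j$. Since $z_1\cdots z_s=1$ and $V_j^m=I$, the left-hand side of each inequality \eqref{AWB} belongs to $\frac1m\Z$.

Consider the path $u\mapsto z_sV_se^{-iu\xi}$, $u\in[0,1]$, in $SU(n)$. By Rellich's theorem, its image in $\mathfrak A$ is continuous and piecewise analytic, and the coordinates of its velocity are the diagonal entries of $-\xi/2\pi$ in an orthonormal eigenbasis. So this image has $\ell^1$-length at most $\|\xi\|_1/2\pi<1/m$. When $z_sV_s$ is replaced by the endpoint of the path, the product of the $s$ matrices becomes $I$. Hence $(a_{j,k})$ satisfies each inequality \eqref{AWB} up to an error smaller than $1/m$, and therefore satisfies it exactly.

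\subsection{Proof of proposition \ref{sharp}}

(i) Let $n\geq3$ be odd and $q=e^{2\pi i/n}$. On $\C^n$, with basis $(e_k)_{k\in\Z/n\Z}$, define
$$Te_k=e_{k+1},\qquad Me_k=q^ke_k,\qquad Fe_k=n^{-1/2}\sum_lq^{kl}e_l.$$
Then $F^2e_k=e_{-k}$ and $FTF^{-1}=M$, so that
$$F^4=I,\qquad(TF^2)^2=I,\qquad(TF)^4=TMT^{-1}M^{-1}=q^{-1}I.$$
Let $C_1,C_2,C_3$ be the classes of $TF$, $F$ and $TF^2$. The product of these three matrices is $I$, so the classes are compatible.

Set $\zeta=e^{i\pi/2n}$, so that $(\zeta TF)^4=I$. The traces of $F$ and $TF$ are normalized Gauss sums, and have modulus $1$. The matrices $F^2$, $(TF)^2$ and $TF^2$ are monomial, with exactly one non-zero diagonal entry. The cubes of $F$ and $\zeta TF$ are their inverses. It follows that each fourth root of unity is an eigenvalue of $F$ and of $\zeta TF$ with multiplicity at least $(n-3)/4$, hence at least $d=\lfloor n/4\rfloor$. Likewise, $1$ and $-1$ are eigenvalues of $TF^2$ with multiplicity at least $2d$. Let $\Omega$ be the diagonal $4d\times4d$ matrix in which each fourth root of unity appears $d$ times. We can choose in $C_1,C_2,C_3$ matrices
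$$V_1=\zeta^{-1}\Omega\oplus R_1,\qquad V_2=\Omega\oplus R_2,\qquad V_3=\Omega^2\oplus R_3,$$
where the $R_j$ are unitary of size $n-4d\leq3$. Then $\|V_1V_2V_3-I\|_1\leq\pi/2+6\leq8$ and $\|V_1-V_2\|_2\leq4$.

Let $(U_1,U_2,U_3)$ be any solution, and set $T'=U_1U_2^{-1}$ and $M'=U_2T'U_2^{-1}$. From $U_2^4=I$ and $(U_1U_2)^2=U_3^{-2}=I$, we get $U_2^2T'U_2^{-2}=T'^{-1}$. Therefore
$$q^{-1}I=U_1^4=T'M'T'^{-1}M'^{-1}.$$
Thus $T'^{-1}$ is conjugate to $q^{-1}T'^{-1}$, and $\Tr T'=0$. This means that $\|U_1-U_2\|_2^2=2n$. For large $n$, we conclude that $\sum\|U_j-V_j\|_2^2\geq\frac12(\sqrt{2n}-4)^2$.

(ii) Let $n=2d+1$ and $\nu=2-2/n$. Let each of the four classes consist of the matrices $Q-\frac\nu4I$, with $Q$ a projector of rank $d$. A solution corresponds to four such projectors with $Q_1+\cdots+Q_4=\nu I$. Recall that if $y\in(0,2)$ is an eigenvalue of a sum of two projectors, then so is $2-y$, and that any such pair is the spectrum of a sum of two projectors of rank one in $\C^2$.

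Taking direct sums, we find $Q_1,Q_2$ of rank $d$ such that $Q_1+Q_2$ has the eigenvalues $2l/n$, $0\leq l<n$. The matrix $\nu I-Q_1-Q_2$ has the same spectrum, so it is also a sum of two projectors of rank $d$. The classes are thus compatible.

In any solution, $0$ is an eigenvalue of $Q_1+Q_2$, since $2d<n$. Suppose that $y\in[0,2-4/n)$ is an eigenvalue of $Q_1+Q_2$. Then $\nu-y$, and hence $y+2/n$, are eigenvalues of $Q_3+Q_4$. So $2-4/n-y$, and hence $y+4/n$, are eigenvalues of $Q_1+Q_2$. By induction, $Q_1+Q_2$ has at least $n/8$ eigenvalues in $[0,1/2]$, and $\|Q_1+Q_2-I\|_2^2\geq n/32$.

Now let $R_1=R_3$ and $R_2=R_4$ be two mutually orthogonal projectors of rank $d$, and set $A_j=R_j-\frac\nu4I$. Then $\|\sum A_j\|_1=2(n-1)/n+\nu\leq4$ and $\|R_1+R_2-I\|_2=1$. For large $n$, every solution therefore satisfies $\sum\|B_j-A_j\|_2^2\geq\frac12(\sqrt{n/32}-1)^2$.

(iii) Set
$$\sigma_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix}.$$
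The classes of the Hermitian triple $(\sigma_\theta,\sigma_{-\theta},-2\sigma_0)$ do not depend on $\theta$, and its sum is $2(\cos\theta-1)\sigma_0$. In a solution, $\|B_1+B_2\|_2=\|B_1\|_2+\|B_2\|_2$, so that $B_1=B_2$. On the other hand, $\|\sigma_\theta-\sigma_{-\theta}\|_2=2\sqrt2\sin\theta$.

For products, let $C_1=C_2$ be the class of $(I+i\sigma_0)/\sqrt2$, and let $C_3$ be the class of traceless elements of $SU(2)$. For $U_1,U_2\in C_1$, a direct computation gives $\Tr U_1U_2=\frac12\|U_1-U_2\|_2^2$. Hence the classes are compatible, and $U_1=U_2$ in every solution. Take $V_1=(I+i\sigma_\theta)/\sqrt2$ and $V_2=(I+i\sigma_{-\theta})/\sqrt2$, so that $\|V_1-V_2\|_2=2\sin\theta$. Since $\Tr V_1V_2=2\sin^2\theta$, there is $V_3\in C_3$ within $O(\theta^2)$ of $(V_1V_2)^{-1}$. The triple $(V_1,V_2,V_3)$ has the required properties.

\begin{thebibliography}{99}

\bibitem{AW} S.~Agnihotri and C.~Woodward. Eigenvalues of products of unitary matrices and quantum Schubert calculus. {\it Math. Res. Lett.}, 5:817--836, 1998.

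\bibitem{Be} P.~Belkale. Local systems on $\mathbb P^1-S$ for $S$ a finite set. {\it Compositio Math.}, 129:67--86, 2001.

\bibitem{BK} P.~Belkale and S.~Kumar. The multiplicative eigenvalue problem and deformed quantum cohomology. {\it Adv. Math.}, 288:1309--1359, 2016.

\bibitem{Do} S.~K. Donaldson. A new proof of a theorem of Narasimhan and Seshadri. {\it J. Differential Geom.}, 18:269--277, 1983.

\bibitem{Fa} G.~Faltings. Stable $G$-bundles and projective connections. {\it J. Algebraic Geom.}, 2:507--568, 1993.

\bibitem{Fr} C.~Franks. Operator scaling with specified marginals. In {\it Proceedings of STOC 2018}, pages 190--203.

\bibitem{HM} L.~Hamilton and A.~Moitra. The Paulsen problem made simple. {\it Israel J. Math.}, 246:299--313, 2021.

\bibitem{HL} D.~Huybrechts and M.~Lehn. {\it The geometry of moduli spaces of sheaves}. Cambridge University Press, second edition, 2010.

\bibitem{KN} G.~Kempf and L.~Ness. The length of vectors in representation spaces. In {\it Algebraic geometry}, Lecture Notes in Math. 732, pages 233--243. Springer, 1979.

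\bibitem{Kl} A.~A. Klyachko. Stable bundles, representation theory and Hermitian operators. {\it Selecta Math.}, 4:419--445, 1998.

\bibitem{Kn} F.~Knop. Convexity of Hamiltonian manifolds. {\it J. Lie Theory}, 12:571--582, 2002.

\bibitem{KT} A.~Knutson and T.~Tao. The honeycomb model of $GL_n(\C)$ tensor products I: proof of the saturation conjecture. {\it J. Amer. Math. Soc.}, 12:1055--1090, 1999.

\bibitem{KRS} S.~A. Kruglyak, V.~I. Rabanovich and Yu.~S. Samoilenko. On sums of projections. {\it Funct. Anal. Appl.}, 36:182--195, 2002.

\bibitem{KLLR} T.~C. Kwok, L.~C. Lau, Y.~T. Lee and A.~Ramachandran. The Paulsen problem, continuous operator scaling, and smoothed analysis. In {\it Proceedings of STOC 2018}, pages 182--189.

\bibitem{Le} E.~Lerman. Gradient flow of the norm squared of a moment map. {\it Enseign. Math.}, 51:117--127, 2005.

\bibitem{MS} V.~B. Mehta and C.~S. Seshadri. Moduli of vector bundles on curves with parabolic structures. {\it Math. Ann.}, 248:205--239, 1980.

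\bibitem{NS} M.~S. Narasimhan and C.~S. Seshadri. Stable and unitary vector bundles on a compact Riemann surface. {\it Ann. of Math.}, 82:540--567, 1965.

\bibitem{PCS} E.~C. Peterson, G.~E. Crooks and R.~S. Smith. Two-qubit circuit depth and the monodromy polytope. {\it Quantum}, 4:247, 2020.

\bibitem{Rad} J.~R{\aa}de. On the Yang--Mills heat equation in two and three dimensions. {\it J. Reine Angew. Math.}, 431:123--163, 1992.

\bibitem{Ra} A.~Ramachandran. {\it Geodesic convex analysis of group scaling for the Paulsen problem and the tensor normal model}. PhD thesis, University of Waterloo, 2021.

\bibitem{Si} C.~T. Simpson. Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization. {\it J. Amer. Math. Soc.}, 1:867--918, 1988.

\bibitem{Sj} R.~Sjamaar. Convexity properties of the moment mapping re-examined. {\it Adv. Math.}, 138:46--91, 1998.

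\bibitem{UY} K.~Uhlenbeck and S.-T. Yau. On the existence of Hermitian--Yang--Mills connections in stable vector bundles. {\it Comm. Pure Appl. Math.}, 39:S257--S293, 1986.

\bibitem{Vo} D.~Voiculescu. Asymptotically commuting finite rank unitary operators without commuting approximants. {\it Acta Sci. Math. (Szeged)}, 45:429--431, 1983.

\end{thebibliography}

\end{document}
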